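\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\mathrm{sgn}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Bd}{\mathfrak{B}}
\newcommand{\Tor}{\mathfrak{T}}
\newcommand{\Sym}{\mathfrak{S}}

\title[Virtual Invariance of Restricted Structure]{Virtual Invariance of the Restricted Lie Algebra Structure of Hochschild Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For blocks of finite groups with arbitrary defect groups, we consider stable equivalences of Morita type which exist only in the Grothendieck group of $p$-permutation bimodules. We show that they preserve the Gerstenhaber algebra $\HH^{>0}$ and the restricted Lie algebra $\HH^1$. In characteristic two they preserve the restricted structure in every positive degree. The proof expresses the $p$-power operation through a braid group action, and then reduces its invariance to an identity between characters.
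\end{abstract}

\maketitle

In characteristic $p$, Hochschild cohomology carries a cup product, a Gerstenhaber bracket and a $p$-power operation. Answering a question of Linckelmann, Briggs and Rubio y Degrassi proved that a stable equivalence of Morita type between self-injective algebras preserves all three in positive degrees \cite{BR}. Pan has since removed the hypothesis of self-injectivity \cite{Pan}. Both proofs follow Keller \cite{Keller} in building a triangular algebra from the bimodule which gives the equivalence.

We show that, for blocks of finite groups, one can do without the bimodule. Let $A$ and $B$ be block algebras, and let $T(A,B)$ be the split Grothendieck group of $p$-permutation $A$-$B$ bimodules which are projective on each side. Write $\gamma^\circ$ for the dual of $\gamma\in T(A,B)$. We call $\gamma$ a \emph{virtual stable equivalence} if
\[
\gamma\otimes_B\gamma^\circ-[A]\qquad\text{and}\qquad\gamma^\circ\otimes_A\gamma-[B]
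\]
are integer combinations of projective bimodules. Any stable equivalence of Morita type given by a $p$-permutation bimodule and its dual is an example. When both differences vanish, $\gamma$ is a \emph{$p$-permutation equivalence} in the sense of Boltje, Xu and Perepelitsky \cite{BX,BP}. These conditions are identities between finitely many characters, and they do not provide a functor between the stable categories.

\begin{theorem}\label{main}
Let $A$ and $B$ be blocks of finite groups over an algebraically closed field of characteristic $p$, with arbitrary defect groups. A virtual stable equivalence between them induces an isomorphism
\[
\Phi\colon\HH^{>0}(B)\longrightarrow\HH^{>0}(A)
\]
which preserves the cup product and the Gerstenhaber bracket. Moreover:
\begin{enumerate}
\item for every $p$, it gives an isomorphism $\HH^1(B)\cong\HH^1(A)$ of restricted Lie algebras;
\item for $p=2$, it is an isomorphism of restricted graded Lie algebras;
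\item for a $p$-permutation equivalence, it extends to an isomorphism of Gerstenhaber algebras $\HH^*(B)\cong\HH^*(A)$.
\end{enumerate}
\end{theorem}

In particular, every invariant listed in \cite[Corollary 1]{BR} survives.

\begin{corollary}
The restricted Lie algebra $\HH^1(A)$ of a block, its centre, their restricted enveloping algebras, and the $p$-toral rank of $\HH^1(A)$ are invariant under virtual stable equivalences.
\end{corollary}

One case is left open. If $p$ is odd and $f$ has odd degree at least three, then Theorem \ref{main} implies that $\Phi(f^{[p]})-\Phi(f)^{[p]}$ is central in the Lie algebra $\HH^{>0}(A)$. We do not know whether it is always zero.

The ancestor of Theorem \ref{main} in degree zero is Brou\'e's isomorphism of centres attached to a perfect isometry \cite{Broue90}, and $\Phi$ is modelled on Linckelmann's normalised transfer \cite{Linck}. The main difficulty is the $p$-power operation. It is not additive, and it is not determined by the product and the Batalin--Vilkovisky operator (see \cite[Section 3]{BKL}). We describe it by families of $G$-bundles on surfaces, as in the string topology of classifying spaces \cite{CM}. We then compare families by counting fixed points, in the spirit of \cite{Dress,HKR}. The decisive family is a rotating $p$-gon on a cylinder, a configuration also used to define quantum Steenrod operations \cite{SeW}.

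Theorem \ref{main} is special to blocks. For general algebras the hypothesis can be weakened in another and much easier way, by enlarging the error terms.

\begin{theorem}\label{singular}
Let $A$ and $B$ be algebras over a field of characteristic $p$. Let ${}_AM_B$ and ${}_BN_A$ be projective on each side, with $M\otimes_BN\cong A\oplus X$ and $N\otimes_AM\cong B\oplus Y$. If the bimodules $X$ and $Y$ have projective dimension at most $d$, then there is an isomorphism $\HH^{>d}(A)\cong\HH^{>d}(B)$ preserving the cup product and the restricted graded Lie structure. The range is sharp.
\end{theorem}

The case $d=0$ is Pan's theorem over a field. For equivalences of this form, Theorem \ref{singular} removes the Gorenstein hypothesis from \cite[Theorem 4]{BR}, and it settles the multiplicative question raised in \cite[Remark 4.3]{ZZ}.

\medskip
\noindent{\bf Conventions.} Except in Section \ref{singsec}, $k$ is algebraically closed of characteristic $p$. Its ring of Witt vectors is $\O$, with Frobenius automorphism $\Fr$, and $\KK$ is an algebraic closure of $\O[1/p]$. Cohomology has coefficients in $k$ unless indicated. We fix blocks $A=kGb$ and $B=kHc$. We write $g=g_pg_{p'}$ for the decomposition of a group element, and $y^g=g^{-1}yg$. A subgroup of $G\times H$ is \emph{twisted diagonal} if both projections are injective on it.

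\section{The Structure and Functoriality of Hochschild Cohomology for Groups}

\subsection{Spans}
A \emph{span} from a groupoid $\Y$ to a groupoid $\X$ is a diagram $\X\leftarrow\W\to\Y$ whose left leg is a finite covering. It acts on cohomology by pullback followed by transfer. By the double coset formula, this action respects composition of spans (by homotopy pullback). It also respects cartesian products. We work with $\O$-linear combinations of spans, identifying disjoint unions with sums. A \emph{transitive} span from $\Y$ to $B\Gamma$ is a pair $(K,\psi)$, where $K\le\Gamma$ has finite index and $\psi\colon BK\to\Y$ is a functor.

For a finitely generated group $K$, let $L_K(\X)$ be the space of $\KK$-valued functions on isomorphism classes of functors $BK\to\X$. This is $H^0(\operatorname{Fun}(BK,\X);\KK)$, so spans act on it with the same compatibilities.

\begin{lemma}\label{marks}
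Let $\Gamma$ be finitely generated, and let $\mathcal K$ be a set of finite index subgroups, closed under conjugation and passage to overgroups. Let $u$ be a combination of spans from $\Y$ to $B\Gamma$. Suppose that $uF$ vanishes at the inclusion $K\to\Gamma$ for all $K\in\mathcal K$ and $F\in L_K(\Y)$. Then $u$ is a combination of transitive spans $(K,\psi)$ with $K\notin\mathcal K$.
\end{lemma}

\begin{proof}
Otherwise choose $(K,\psi)$ occurring in $u$ with $K\in\mathcal K$ of least index, and let $F$ be the indicator function of $\psi$. A span $(K',\psi')$ contributes to $uF$ the number of $K$-fixed points of $\Gamma/K'$ at which $\psi'$ restricts to $\psi$. By minimality only $(K,\psi)$ contributes, and its number is positive. This is a contradiction.
\end{proof}

\subsection{Group algebras}
Let $\Lambda G$ be the groupoid with objects $y\in G$ and morphisms $g\colon y\to y^g$. Then
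\[
\HH^*(kG)=H^*(G,kG)=H^*(\Lambda G)=\textstyle\bigoplus_{[x]}H^*(C_G(x)).
\]
The cup product is induced by the span $\Lambda G\leftarrow G^2/\!/G\to\Lambda G\times\Lambda G$ whose left leg is multiplication \cite{SW}. The unit is induced by $\Lambda G\leftarrow BG\to\mathrm{pt}$.

For a finite $p$-group $Q$, put $L_Q(G)=L_Q(\Lambda G)$. Its elements are conjugation invariant functions of pairs $(\alpha,x)$, where $\alpha\colon Q\to G$ is a homomorphism and $x\in C_G(\alpha)$. The same two spans make it the algebra
\[
L_Q(G)=\textstyle\prod_{[\alpha]}Z(\KK C_G(\alpha)).
\]
It has a basis consisting of the conjugates $\bar\chi$ of the irreducible characters of the groups $C_G(\alpha)$. Each $\bar\chi$ is a nonzero multiple of the primitive idempotent $e_\chi$.

\begin{lemma}\label{detect}
Let $u$ be a combination of spans from $\Y$ to $\Lambda G$. If $(uF)(\alpha,x)=0$ for all finite $p$-groups $Q$, all $F\in L_Q(\Y)$ and all pairs with $\alpha\ne1$, then $u$ is zero on cohomology of positive degree. If this also holds for $\alpha=1$, then $u$ is zero in every degree.
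\end{lemma}

\begin{proof}
Restrict to a Sylow $p$-subgroup of $C_G(x)$ and apply Lemma \ref{marks}. A span $(1,\psi)$ is zero in positive degrees.
\end{proof}

We use the following facts about the Batalin--Vilkovisky operator $\Delta$ from \cite[Theorem 1.1 and Section 3]{BKL}. On $H^*(C_G(x))$ it is an operator $\Delta_x$ attached to the central element $x$, and $\Delta_x=\Delta_{x_p}$. These operators are natural for homomorphisms respecting the central elements, and $\Delta_x$ commutes with transfer from subgroups containing $x$. Finally,
\[
[f,g]=(-1)^{|f|}\big(\Delta(fg)-\Delta(f)g\big)-f\Delta(g).
\]
By the Leibniz rule, multiplication by $[f,g]$ is therefore the double graded commutator $[[\Delta,f\cdot],g\cdot]$, up to a sign depending only on the degrees.

\section{Virtual Stable Equivalences}

\subsection{Transfer maps}
Regard $\gamma\in T(A,B)$ as a virtual $k[G\times H]$-module. For a $p$-subgroup $R\le G\times H$, let $\mu_R$ be the character of the $p$-permutation lift to $\O$ of the Brauer construction $\gamma(R)$. It is a virtual character of $N_{G\times H}(R)$, and it is zero unless $R$ is twisted diagonal. The standard properties of $p$-permutation modules \cite{Broue85}, \cite[Section 3]{BP} give
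\begin{equation}\label{mu}
\mu_R(g)=\mu_{R\langle g_p\rangle}(g_{p'}).
\end{equation}
The right side is a Brauer character value. So it lies in $\O$, and $\mu_R(s^p)=\Fr\mu_R(s)$ for $p$-regular $s$.

\begin{lemma}\label{transfer}
There is a combination of spans $t=t_\gamma$ from $\Lambda H$ to $\Lambda G$ which commutes with $\Delta$ on cohomology, and which acts on every $L_Q$ by
\begin{equation}\label{kernel}
(tF)(\alpha,x)=\frac1{|H|}\sum_{(\beta,y)}\mu_{(\alpha,\beta)(Q)}\big((x,y)^{-1}\big)\,F(\beta,y).
\end{equation}
\end{lemma}

\begin{proof}
Fix $g=(x,y)$, put $C=C_{G\times H}(g)$, and let $m(R)=\mu_R(g^{-1})$ for $p$-subgroups $R\le C$. This function is conjugation invariant, is supported on twisted diagonal subgroups, and satisfies $m(R)=m(R\langle g_p\rangle)$. It also satisfies
\begin{equation}\label{dress}
\sum_{v\in T}m(R\langle v\rangle)\in|T|\,\O\qquad\text{for $p$-subgroups }g_p\in R\trianglelefteq T\le C.
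\end{equation}
Indeed, the $\zeta$-eigenspace of $g_{p'}$ on a $p$-permutation module has a basis $X_\zeta$ permuted by $T$. On subgroups of $T$ containing $g_p$, that module has $m(R)=\sum_\zeta\zeta^{-1}|X_\zeta^R|$. So \eqref{dress} is the orbit counting formula for $T$ acting on $X_\zeta^R$.

If $R$ is a twisted diagonal $p$-subgroup containing $g_p$, the function $m_R(R')=|(C/R)^{R'}|$ has the same four properties. Choose $R$ of largest order with $m(R)\neq0$. Then $g_p\in R$. Taking $T$ to be a Sylow subgroup of $N_C(R)$ in \eqref{dress} shows that $m(R)$ is divisible in $\O$ by $|N_C(R):R|=m_R(R)$. Subtracting and repeating, we obtain $m=\sum a_{g,R}\,m_R$ with $a_{g,R}\in\O$.

Each pair $(g,R)$ defines a span $\Lambda G\leftarrow BR\to\Lambda H$, with values $x$ and $y$. Let $t$ be the sum of these with coefficients $a_{g,R}$, where $g$ runs over conjugacy class representatives. The span for $(g,R)$ sends $F$ to the function supported over the class of $x$ with
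\[
(\alpha,x)\longmapsto\frac1{|C_H(y)|}\sum_{\beta\colon Q\to C_H(y)}m_R\big((\alpha,\beta)(Q)\big)F(\beta,y).
\]
This gives \eqref{kernel}. Each of these spans commutes with $\Delta$, since $R$ contains $(x_p,y_p)$ as a central element.
\end{proof}

\subsection{The product and the bracket}
From now on $\gamma$ is a virtual stable equivalence. Put
\[
t'=t_{\gamma^\circ},\qquad z=t(1),\qquad w=t\big(t'(1)^2\big),\qquad\Phi=w\cdot t.
\]
These are combinations of spans, so they make sense both in $L_Q$ and in cohomology.

Write $\sum n_{\chi\psi}\,\chi\otimes\bar\psi$ for the restriction of $\mu_{(\alpha,\beta)(Q)}$ to $C_G(\alpha)\times C_H(\beta)$. This defines an integer matrix $n(\gamma)$, with rows indexed by the classes of pairs $(\alpha,\chi)$ and columns by those of pairs $(\beta,\psi)$. An entry vanishes unless $\ker\alpha=\ker\beta$. By \eqref{kernel} we have $t\bar\psi=\sum n_{\chi\psi}\bar\chi$.

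Abbreviate the Brauer construction at $(\alpha,\beta)(Q)$ to $M(\alpha,\beta)$. For $p$-permutation bimodules which are projective on each side, Boltje and Danz \cite{BD} (see also \cite[Section 7]{BP}) prove that
\[
(M\otimes_{kH}N)(\alpha,\varepsilon)\cong\textstyle\bigoplus_{[\beta]}M(\alpha,\beta)\otimes_{kC_H(\beta)}N(\beta,\varepsilon).
\]
Hence $n$ takes tensor products to matrix products. It takes duals to transposes, and it vanishes on projective bimodules when $\alpha\ne1$. The matrix $n(A)$ is the diagonal projection onto the characters belonging to $\operatorname{Br}_{\alpha(Q)}(b)$.

It follows that, for $\alpha,\beta\neq1$, both $n(\gamma)n(\gamma)^T$ and $n(\gamma)^Tn(\gamma)$ are diagonal projections. As $n(\gamma)$ has integer entries, it is a signed bijection $\psi\mapsto\chi$ from the characters belonging to $c$ to those belonging to $b$, and is zero elsewhere. Thus $t(e_\psi)=\lambda_\psi e_\chi$ with $\lambda_\psi\ne0$, so that $z=\sum\lambda_\psi e_\chi$, $w=\sum\lambda_\psi^{-1}e_\chi$ and $\Phi(e_\psi)=e_\chi$. Away from the trivial homomorphism we obtain
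\begin{equation}\label{identities}
\begin{gathered}
tt'=b,\qquad t't=c,\qquad t=b\,t\,c,\qquad zwF=bF,\\
t(FF')=\Phi(F)\,t(F'),\qquad\Phi(FF')=\Phi(F)\,\Phi(F').
\end{gathered}
\end{equation}
Here $b$ stands for multiplication by $t_{[A]}(1)$. Taking $Q=1$ and reducing modulo $p$ shows that $t_{[A]}(1)$ is indeed the block idempotent in $\HH^0(kG)$. The same applies to $c$.

\begin{proposition}\label{gerst}
The map $\Phi\colon\HH^{>0}(B)\to\HH^{>0}(A)$ is an isomorphism preserving products and brackets. For a $p$-permutation equivalence the same holds in all degrees.
\end{proposition}

\begin{proof}
By Lemma \ref{detect}, the identities \eqref{identities} hold for cohomology classes of positive total degree. So $\Phi$ is a multiplicative isomorphism, and it kills the other blocks of $kH$. Let $f$ and $g$ have positive degree. The map $t$ commutes with $\Delta$, and it intertwines multiplication by $f$ with multiplication by $\Phi f$. Applying the double commutator to $1$ gives $t[f,g]=[\Phi f,\Phi g]\,z$. Now multiply by $w$. For a $p$-permutation equivalence, \eqref{identities} also holds at the trivial homomorphism, and hence in every degree.
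\end{proof}

\subsection{Twisted class functions}
Let $\theta$ be an automorphism of $Q$ of $p$-power order. Let $L^\theta_Q(G)$ be the space of conjugation invariant functions of pairs $(\alpha,x)$ with $\alpha\ne1$ and $x\alpha(q)x^{-1}=\alpha(\theta q)$. It is a module over $L_Q(G)$, by
\begin{equation}\label{module}
(F\cdot F')(\alpha,x)=\sum_{v\in C_G(\alpha)}F(\alpha,v)F'(\alpha,v^{-1}x).
\end{equation}
Since $\mu_R$ is defined on the normaliser of $R$, formula \eqref{kernel} also defines a map $t\colon L_Q^\theta(H)\to L_Q^\theta(G)$. The case $\theta\ne1$ is needed only for part (2) of Theorem \ref{main}.

\begin{lemma}\label{twisted}
We have $t(F\cdot F')=\Phi(F)\cdot t(F')$ for $F\in L_Q(H)$ and $F'\in L_Q^\theta(H)$.
\end{lemma}

\begin{proof}
By Clifford theory $e_\chi L_Q^\theta(G)$ is zero unless the class of $(\alpha,\chi)$ is $\theta$-stable. In that case it is spanned by the restriction to the coset $xC_G(\alpha)$ of an extension of $\bar\chi$. These functions form an orthonormal basis. Let $a=(a_{\chi\psi})$ be the matrix of $t$ in these bases, so that $t'$ has the adjoint matrix. We must show that $a_{\chi\psi}=0$ unless $\Phi(e_\psi)=e_\chi$.

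Put $C=C_G(\alpha)\times C_H(\beta)$, and represent the relevant coset of $C$ by a $p$-element $g$. The extensions of $\chi\otimes\bar\psi$ to $C\langle g\rangle$ differ by characters of a cyclic $p$-group. So $a_{\chi\psi}\in\Z[\zeta]$ and $a_{\chi\psi}\equiv n_{\chi\psi}$ modulo $1-\zeta$, for some root of unity $\zeta\neq1$ of $p$-power order. The bijection $\psi\mapsto\chi$ commutes with $\theta$. Therefore each row of $a$ belonging to $b$ has a nonzero entry in the matching column. The other rows are zero.

By \eqref{mu}, sending $(\alpha,x)$ to $((\alpha,x_p),x_{p'})$ embeds $L^\theta_Q$ in $L_{Q'}$, compatibly with $t$ and $t'$, where $Q'=Q\rtimes_\theta\Z/p^r$ for large $r$. Hence $tt't=t$ on $L_Q^\theta$, and $aa^*$ is a self-adjoint projection. Thus $\sum_\psi|a_{\chi\psi}|^2\le1$ under every complex embedding. For a nonzero algebraic integer, the average of the squared absolute values of its conjugates is at least $1$. So each row has at most one nonzero entry.
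\end{proof}

\section{Virtual Invariance of the Restricted Structure}

\subsection{Braids on a cylinder}
Let $\Bd$ be the braid group of $p$ points on the cylinder $S^1\times[0,1]$, with its map to the symmetric group $\Sym_p$. Let $\delta\in\Bd$ rotate a regular $p$-gon of points through the angle $2\pi/p$. The element $\rho=\delta^p$ is central. If the points are placed at distinct heights, each can travel around the cylinder independently. These loops $J_1,\dots,J_p$ generate a subgroup $\Tor\cong\Z^p$ containing $\rho$.

Let $\Sigma$ be the cylinder with $p$ small discs removed. Braids move the discs by translations and fix the two ends, so all boundary circles remain parametrised. Restricting $G$-bundles on this family to the boundary gives a span
\[
P_G\quad\text{from}\quad(\Lambda G\wr\Sym_p)\times\Lambda G\quad\text{to}\quad\Lambda G\times B\Bd .
\]
The inputs are the discs and the bottom end, and the output is the top end. For $f\in H^m(\Lambda G)$, write $f^{\otimes p}\in H^{pm}(\Lambda G\wr\Sym_p;\sgn^m)$ for Steenrod's external power.

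Let $N$ be the $p'$-part of $|G||H|$, and let $\Tor^N$ be the group of $N$th powers in $\Tor$. The next two lemmas are proved in the appendix.

\begin{lemma}\label{power}
There is a class $\xi\in H_{p-1}(\Bd;\sgn)$ such that the slant product satisfies
\[
P_G(f^{\otimes p}\times g)/\xi=\pm f^{[p]}g
\]
for $f\in\HH^1(kG)$ and $g\in\HH^0(kG)$, with a sign depending only on $p$. If $p=2$, then $\xi$ is the class of a half twist, and the formula holds for $f$ of any positive degree, with $f\circ f$ in place of $f^{[p]}$.
\end{lemma}

\begin{lemma}\label{braids}
{\rm(a)} The homology of the pure subgroup of $\Bd$ is spanned by the images of the homology of the $\Bd$-conjugates of $\Tor^N$.

{\rm(b)} A class in $H^{p-1}(\Bd/\langle\rho^N\rangle;\sgn)$ is zero if it restricts to zero on both $\langle\delta^N\rangle/\langle\rho^N\rangle$ and $\Tor^N/\langle\rho^N\rangle$.
\end{lemma}

We need an external power of $\Phi$. Write $\Phi=\sum a_i[\W_i]$, and define a combination of spans from $\Lambda H\wr\Sym_p$ to $\Lambda G\wr\Sym_p$ by
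\begin{multline*}
\Phi^{(p)}=\sum_{\mathbf i}a_{i_1}\cdots a_{i_p}\big[(\W_{i_1}\times\dots\times\W_{i_p})/\!/\Sym_{\mathbf i}\big]\\
+\sum_i\Fr(a_i)\big[\W_i^p/\!/\Sym_p\big]+\sum_i\frac{a_i^p-\Fr(a_i)}p\big[\W_i^p/\!/\Sym_{p-1}\big].
\end{multline*}
Here $\mathbf i$ runs over the orbits of nonconstant tuples, and $\Sym_{\mathbf i}$ is the stabiliser. If we forget the action of $\Sym_p$, this is the cartesian power of $\Phi$. In cohomology the last sum kills $f^{\otimes p}$, because $|\Sym_p:\Sym_{p-1}|=p$. The sum and transfer formulas for external powers then give $\Phi^{(p)}(f^{\otimes p})=(\Phi f)^{\otimes p}$.

The difference we must study is
\[
\Theta=(t\times\mathrm{id})\circ P_H-P_G\circ(\Phi^{(p)}\times t).
\]
By Lemma \ref{power},
\begin{equation}\label{defect}
w\cdot\big(\Theta(f^{\otimes p}\times1)/\xi\big)=\pm\big(\Phi(f^{[p]})-\Phi(f)^{[p]}\big).
\end{equation}
We cannot show that $\Theta$ vanishes on all of $\Bd$, but we can on two subgroups.

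\begin{proposition}\label{key}
Let $x\in G$. Let $S$ be $\Z$ or a finite p-group, with a homomorphism to a $p$-subgroup of $C_G(x)$. Let $E$ be $\langle\delta^N\rangle$ or $\Tor^N$. Then the restriction of $\Theta$ to $B(E\times S)$ is a combination of transitive spans $(K,\psi)$ for which $K\cap S$ has trivial image in $G$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{marks}. Let $K\le E\times S$ have finite index, and suppose that $K\cap S$ has nontrivial image in $G$. We show that the two terms of $\Theta$ agree on $L_K$ at the given functor $BK\to\Lambda G\times B\Bd$.

First suppose that $E=\langle\delta^N\rangle$ and that $K$ permutes the discs nontrivially. Write $\delta^{n(\kappa)}$ for the first coordinate of $\kappa\in K$, and put $K_0=n^{-1}(p\Z)$. A functor $BK\to\Lambda G\wr\Sym_p$ over $\Sym_p$ is the same as a functor $BK_0\to\Lambda G$. Under this identification $\Phi^{(p)}$ acts as $\Fr(\Phi)=\sum\Fr(a_i)[\W_i]$, because only its middle sum has $K$-fixed points.

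Untwist the family of surfaces over $BK$ by rotating its ends. It becomes the Borel construction for $K$ acting on $\Sigma$ by rigid rotations through $2\pi n(\kappa)/p$. The group $K/K_0$ acts freely on $\Sigma$, and the quotient is a pair of pants. So the total space fibres over a pair of pants with fibre $BK_0$, and with trivial monodromy around the disc. At either end, whose fundamental group is $K\times\Z$, the fibration gives the extension
\[
1\to K_0\xrightarrow{\ \kappa\mapsto(\kappa,-n(\kappa)/p)\ }K\times\Z\xrightarrow{\ (\kappa,m)\mapsto n(\kappa)+pm\ }\Z\to1 .
\]
Choose $(\kappa_1,m_1)$ mapping to $1$. A bundle $(\alpha,v)$ on an end now has coordinates $(\alpha_0,v')$, where
\[
\alpha_0(\kappa)=\alpha(\kappa)v^{-n(\kappa)/p},\qquad v'=\alpha(\kappa_1)v^{m_1}.
\]
Since $N$ divides every $n(\kappa)$, the image of $\alpha$ is a $p$-group exactly when that of $\alpha_0$ is. In that case
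\[
\langle\alpha(K),v_p\rangle=\langle\alpha_0(K_0),v'_p\rangle\qquad\text{and}\qquad v_{p'}=(v'_{p'})^p.
\]
All homomorphisms which contribute have $p$-group image. They are nontrivial on $K\cap S$, where $\alpha_0=\alpha$.

In the new coordinates $P_G$ and $P_H$ are the products \eqref{module}, where $Q$ is a sufficiently large finite $p$-quotient of $K_0$ and $\theta$ is conjugation by $\kappa_1$. Applying the last display in $G\times H$, and using \eqref{mu}, shows that $t$ becomes $\Fr(t)$. The required equality is therefore
\[
\Fr(t)(F\cdot F')=\Fr(\Phi)(F)\cdot\Fr(t)(F').
\]
This is the Frobenius conjugate of Lemma \ref{twisted}.

In all remaining cases $K\le\Tor^N\times S$. Now $\Phi^{(p)}$ acts by $\Phi$ on each input. Cut the cylinder into $p$ horizontal bands with one disc in each, so that $P_G$ and $P_H$ become $p$-fold composites. On each band repeat the argument above with $1$ in place of $p$, taking $n(\kappa)$ to be the winding number of the disc. Then $\theta=1$ and $v_{p'}=v'_{p'}$, so no Frobenius twist appears. The identity $t(FF')=\Phi(F)t(F')$ moves $t$ across each band in turn.
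\end{proof}

\subsection{Characteristic two}
\begin{proof}[Proof of Theorem \ref{main}{\rm(2)}]
Let $f$ have positive degree, and let $S$ be a Sylow $2$-subgroup of $C_G(x)$. Restrict $\Theta$ to $\langle\delta^N\rangle\times S$ or to $\langle J_1^N\rangle\times S$. By Proposition \ref{key}, only spans with $K\cong\Z$ occur. These kill $f^{\otimes2}\times1$, which has degree at least two. So $\Theta(f^{\otimes2}\times1)$ has zero slant product with $[\delta]$ and with $[J_1]$.

The braid $\delta$ is the product of a half twist and a loop around the cylinder, so $\xi=[\delta]+[J_1]$. By \eqref{defect}, $\Phi(f\circ f)=\Phi f\circ\Phi f$. This covers both the $2$-power operation and the reduced square.
\end{proof}

\subsection{Degree one}
For odd $p$, a different argument is needed to reach the $(p-1)$-dimensional class $\xi$. We pass to the quotient of $\Bd$ in which $\delta$ has finite order.

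\begin{proof}[Proof of Theorem \ref{main}{\rm(1)}]
Since $\Phi$ is a Lie homomorphism on $\HH^1(kH)$, Jacobson's formula shows that \eqref{defect} is additive and $p$-semilinear in $f$. So we may assume that $f\in H^1(\Lambda H;\F_p)$, and regard it as a functor $\Lambda H\to B\F_p$.

Fix $x\in G$, and let $S=\langle\eta\rangle\cong\Z$ map to a cyclic $p$-subgroup of $C_G(x)$. Such subgroups detect $H^1(C_G(x))$. Restrict $\Theta$ to $\Gamma=\Bd\times S$. It suffices to show that the class $\Theta(f^{\otimes p}\times1)\in H^p(\Gamma;\sgn)$ has zero integral along the circle $BS$.

After composition with $f$, each transitive span in $\Theta$ becomes a subgroup $K\le\Gamma$ with a homomorphism $\psi\colon K\to\F_p\wr\Sym_p$ over $\Sym_p$. It contributes $\tr_K^\Gamma\psi^*(\iota^{\otimes p})$, where $\iota\in H^1(\F_p)$ is the tautological class.

Consider the central subgroup $Z=\langle\rho^N,\eta\rangle$. Define the \emph{type} of $(K,\psi)$ to be $\tau=(Z_K,\varphi)$, where $Z_K=Z\cap K$ and $\varphi\colon Z_K\to\F_p^p$ is the restriction of $\psi$. Conjugation in $\Gamma$ acts on types through $\Sym_p$. Hence $\Theta$ is a sum, over orbit representatives $\tau$, of terms induced from the stabilisers $\Gamma_\tau$. The term for $\tau$ is induced from a combination $\Theta_\tau$ of spans of type $\tau$.

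Let $\eta^m$ generate $K\cap S$. If $\varphi(\eta^m)\ne0$, then $\eta^m$ has nontrivial image in $G$, since the left legs of our spans are faithful. Also, restriction to a subgroup containing $Z$ respects types. So if $\varphi(\eta^m)\ne0$, Proposition \ref{key} shows that $\Theta_\tau$ restricts to zero on every conjugate of $\Tor^N\times S$. It also restricts to zero on $\langle\delta^N\rangle\times S$ when $\Gamma_\tau=\Gamma$. We now treat each type separately.

\emph{Case 1: $\varphi(\eta^m)=0$.} The class $\psi^*(\iota^{\otimes p})$ is inflated from $K/\langle\eta^m\rangle$, so its integral along the circle is zero.

\emph{Case 2: $\varphi(\eta^m)\ne0$, and the image of $\varphi$ contains a nonconstant vector.} The image of $\Gamma_\tau$ in $\Sym_p$ lies in a proper Young subgroup, so its order is prime to $p$. The cohomology of $\Gamma_\tau$ therefore embeds in that of its pure subgroup. By Lemma \ref{braids}(a), the class defined by $\Theta_\tau$ is zero.

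\emph{Case 3: $\varphi(\eta^m)\ne0$, and the image of $\varphi$ consists of constant vectors.} Now $\Gamma_\tau=\Gamma$, and $\varphi(\eta^m)$ generates the image of $\varphi$. So $Z_K$ has a basis $\eta^m,\rho'$ with $\varphi(\rho')=0$. Fix such a basis for the type $\tau$.

Then $\psi$ factors through $K/\langle\rho'\rangle$. Integrating $\psi^*(\iota^{\otimes p})$ along the circle fibres of $K/\langle\rho'\rangle\to K/Z_K$ gives a class $\omega_K\in H^{p-1}(K/Z_K;\sgn)$. By base change, its inflation to $K/\langle\eta^m\rangle\le\Bd$ is the integral of $\psi^*(\iota^{\otimes p})$ along $B\langle\eta^m\rangle$.

The group $K/Z_K$ has finite index in $\Gamma/Z=\Bd/\langle\rho^N\rangle$. Transfer the classes $\omega_K$ to $\Gamma/Z$ and add them, with the coefficients of $\Theta_\tau$, to obtain a class $\omega$. The contribution of $\Theta_\tau$ to our integral is the inflation of $\omega$ multiplied by $|Z:Z_KS|$, an integer depending only on $\tau$. By the double coset formula, the construction of $\omega$ commutes with restriction to subgroups containing $Z$. So $\omega$ vanishes on both subgroups in Lemma \ref{braids}(b), and hence $\omega=0$.

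Thus \eqref{defect} vanishes. Together with Proposition \ref{gerst}, this completes the proof of Theorem \ref{main}.
\end{proof}

\section{Singular Equivalences of Morita Type}\label{singsec}

We use stable elements, as in \cite{Linck}. Their interaction with triangular algebras is also used in \cite{ABR,Pan}.

\begin{proof}[Proof of Theorem \ref{singular}]
Let $T$ be the triangular category of $M$. By its Mayer--Vietoris sequence \cite{Keller}, the image of $\HH^*(T)\to\HH^*(A)\times\HH^*(B)$ consists of the pairs with $f\otimes M=M\otimes g$ in $\operatorname{Ext}^*(M,M)$. The restriction maps preserve all the operations \cite[Theorem 2]{BR}. It therefore suffices to show that these pairs form the graph of a bijection in degrees above $d$.

If $M\otimes g=0$, then $N\otimes M\otimes g=0$, and so $g=0$. Likewise $f\otimes M=0$ implies $f=0$. Now let $|f|>d$. Since $\operatorname{Ext}^{|f|}(X,X)=0$, we have $M\otimes N\otimes f=f\otimes M\otimes N$. Choose maps $i\colon B\to N\otimes M$ and $r\colon N\otimes M\to B$ with $ri=1$, and put $g=r(N\otimes f\otimes M)i$. By naturality of $f\otimes-$,
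\[
M\otimes g=(M\otimes r)(f\otimes M\otimes N\otimes M)(M\otimes i)=f\otimes M .
\]
The mirror image of this argument, using $Y$, produces $f$ from $g$.

For sharpness, let $A$ be the $d$th tensor power of the Kronecker algebra, and let $B=M=N=A\times A$, with $A$ acting diagonally. Then $X$ and $Y$ have projective dimension $d$, while $\dim\HH^d(B)=2\dim\HH^d(A)\ne0$.
\end{proof}

\appendix
\section{The \texorpdfstring{$p$}{p}-power Operation and Braid Groups}

\begin{proof}[Proof of Lemma \ref{power}]
We take $\xi$ from the braid group of a disc in the cylinder. The bottom input then just multiplies the result by $g$, so we can work in the plane. Stratify the configurations by their vertical columns \cite{FN}. With sign coefficients, the boundary of the cell dual to the one-column stratum has coefficients $\pm\binom pi$ for $0<i<p$. This cell is therefore a cycle, and we let $\xi$ be its class.

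Cut the plane downwards from each point, and trivialise bundles away from the cuts. A bundle with outer monodromy $x$ is then a labelling of the points by elements of $G$, with product $x$ from left to right. When a point labelled $y$ moves to the right across cuts with total label $h$, its label changes along the morphism $h\colon y\to y^h$.

\emph{Degree one.} Represent $f$ by a derivation $D(h)=\sum_y\lambda(y,h)\,yh$, so that $\lambda$ is the corresponding cocycle on $\Lambda G$. For $\eta\in C_G(x)$, the value of $f^{[p]}$ on the loop $\eta\colon x\to x$ is the coefficient of $x\eta$ in $D^p(\eta)$, namely
\begin{equation}\label{Dp}
\sum_{y_p\cdots y_1=x}\ \prod_{i=1}^p\lambda(y_i,\,y_{i-1}\cdots y_1\eta).
\end{equation}
We compare this with the value of the transfer of $f^{\otimes p}$ on $\xi\times[S^1]$, where the circle has monodromy $\eta$. Realise this monodromy by one more cut, a vertical line labelled $\eta$ which sweeps once across the plane.

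The pullback of $\lambda$ at a given point is supported where that point lies on the cut of a higher point or on the line. The highest point of a column lies on no other point's cut. So $f^{\otimes p}$ lifts to a class supported where all points lie on the line. This locus is a cell of codimension $p$ which meets $\xi\times[S^1]$ once.

Near this cell, number the points from top to bottom, and let $s_1,\dots,s_p$ be their horizontal coordinates relative to the line. Put $s_0=0$. The sheets of the covering are indexed by the labellings in the chamber $s_p<\dots<s_1<0$, that is, by the tuples in \eqref{Dp}. On each sheet, the class at the $i$th point is supported in $\{|s_i|\le\max_{j<i}|s_j|\}$. The complement of this set has two contractible components, and the holonomy between them is $\lambda(y_i,y_{i-1}\cdots y_1\eta)$. So the class is this scalar times the image of the Thom class of $\{s_i=0\}$. The $p$ supports meet only at the origin. Multiplying the classes and summing over the sheets gives \eqref{Dp}, up to the orientation sign.

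\emph{Characteristic two.} Here $\xi$ is the half twist, which acts by $\sigma(y_1,y_2)=(y_2,y_1^{y_2})$. Identify a cochain $f$ on the nerve of $\Lambda G$ with the Hochschild cochain $(g_1,\dots,g_m)\mapsto\sum_yf(y;g_1,\dots,g_m)\,yg_1\cdots g_m$. For $f'$ of degree $n$, Gerstenhaber's circle product reads
\begin{multline*}
(f\circ f')(x;g_1,g_2,\dots)=\\
\sum_{y_1y_2=x}\ \sum_if(y_1;g_1,\dots,g_i,\,v_ig_{i+1}\cdots g_{i+n},\,g_{i+n+1},\dots)\,f'(v_i;g_{i+1},\dots,g_{i+n}),
\end{multline*}
where $v_i=y_2^{g_1\cdots g_i}$. The inner sums are dual to a map of degree one
\[
h\colon C_*(G^2/\!/G)\to C_*(\Lambda G)\otimes C_*(\Lambda G).
\]
Consecutive faces cancel, leaving $\partial h+h\partial=\mathrm{AW}+\mathrm{flip}\circ\mathrm{AW}\circ\sigma$, where $\mathrm{AW}$ is the Alexander--Whitney map. On a vertex, $h$ is the edge $y_2\colon y_1\to y_1^{y_2}$ traversed in the half twist.

These formulas lift to universal covers, which are contractible. By the acyclic carrier theorem they compute the map from the mapping torus of $\sigma$ to $\Lambda G\wr\Sym_2$. Pulling back $f^{\otimes2}$, integrating over the circle and summing over $(y_1,y_2)$ therefore gives $f\circ f$.
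\end{proof}

\begin{proof}[Proof of Lemma \ref{braids}]
Since $N$ is prime to $p$, we may assume that $N=1$.

(a) The ordered configuration space of $p$ points on the cylinder is homotopy equivalent to that of $p+1$ points in the plane. Its homology is the space of multilinear Gerstenhaber operations in $x_0,\dots,x_p$, and its top homology has dimension $p!$ \cite{Cohen}. The coordinate subtori of the conjugates of $\Tor$ give the operations obtained from $x_0$ by successively multiplying or bracketing with the other variables, in any order. These span, by the Jacobi and Leibniz identities. In particular, the top homology has a basis of $p!$ tori, and is free over $k\Sym_p$.

(b) Put $\pi=\Bd/\langle\rho\rangle$, and let $\pi'$ be its pure subgroup. The space $M=\operatorname{Conf}_p(\mathbb C^\times)/\mathbb C^\times$ is a $K(\pi',1)$, and the pure subgroup of $\Bd$ is $\pi'\times\langle\rho\rangle$. The group $\pi'$ has cohomological dimension $p-1$. By (a), $H^{p-1}(\pi';\sgn)$ is free over $k\Sym_p$ and is detected on the conjugates of $\Tor/\langle\rho\rangle$.

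We use two standard facts about Farrell cohomology \cite[Chapter X]{Brown}. First, in the degree equal to the virtual cohomological dimension there is an exact sequence
\[
H^{p-1}(\pi';\sgn)\xrightarrow{\ \tr\ }H^{p-1}(\pi;\sgn)\to\widehat H^{p-1}(\pi;\sgn)\to0 .
\]
Second, $\widehat H^*(\pi;\sgn)$ is the $\Sym_p$-equivariant Tate cohomology of $M$, which is computed on the points whose stabilisers have order divisible by $p$. These points form the single orbit of the regular $p$-gon, with stabiliser $\langle\delta\rangle/\langle\rho\rangle$. So restriction to this subgroup is an isomorphism on Farrell cohomology.

Now let $\omega$ vanish on the two given subgroups. By the preceding paragraph $\omega=\tr\omega'$ for some $\omega'$. The restriction of $\omega$ to $\pi'$ is zero, and it equals the norm of $\omega'$. In a free module, an element of norm zero is a sum of elements $(1-s)\omega''$ with $s\in\Sym_p$. The transfer kills these, so $\omega=0$.
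\end{proof}

\end{document}
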